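# Large Deviation Analysis of Function Sensitivity in Random Deep Neural Networks Tested on Many Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sensitivity of a deep neural network (DNN) to its parameters can be measured by its output overlap with a perturbed copy, averaged over $M$ random patterns. We prove large deviation principles for this overlap in Gaussian networks of depth $L\ge2$ and width of order $N$, when $M$ diverges at any rate or the average runs over all $2^N$ inputs. For sign activation the speed is $N\min\{M^{1/(L+1)},N^{1/L}\}$, whereas independent outputs would give $NM$. On either side of the crossover the rate function is non-convex, and we obtain its upper branch in closed form. For ReLU activation the speed stays at $N$, and the rate function does not depend on how fast $M$ grows.

*Keywords*: large deviation theory, deep neural networks, function sensitivity, Brascamp–Lieb inequality

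## 1. Introduction

Two networks compute similar functions if their outputs agree on most inputs. For a wide random DNN and a copy with perturbed weights, mean field theory gives the typical level of agreement [1]. The probability that a finite network is much more robust, or much more fragile, than this prediction is a question of large deviations.

Li and Saad [2] answered it for a single input by a path integral calculation. For $M$ inputs they proposed, for sign activation and small $M$, that the rate function is approximately $M$ times the single-input one. They found that this rule fails for deep ReLU networks, and left the correlations between patterns open. These correlations must be understood before the overlap can serve as a distance between functions.

Rigorous large deviation principles (LDPs) for Gaussian DNN have since been obtained on finite input sets [3, 4] and on compact sets of fixed dimension [5, 6]. The result of [6] covers all Lipschitz activations. In these works the input set does not grow with the width, and the speed is $N$. Deep sign networks on the full Boolean cube have been studied for noise sensitivity [7]. Closest in mechanism to the present work are the heuristic arguments of Rubin, Davidovich and Ringel [8], who estimate the prior probability of alignment with a target by balancing the costs of spectral spikes in successive layers.

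Here we solve the many-pattern problem for the Gaussian perturbation of [2]. In a sign network, a deviation is produced by a weak low-rank signal that every layer amplifies. Sharing the cost among the layers gives the speed

$$N M^{1/(L+1)}\quad (1\ll M\ll N^{1+1/L}),\qquad\qquad N^{1+1/L}\quad (M\gtrsim N^{1+1/L}).$$

We prove the full LDP in both regimes and at the crossover. In a ReLU network, the mean activation already supplies a signal shared by all patterns, and the speed remains $N$.

The proofs borrow several ideas. Describing deviations by translations follows [9], and low-rank nets are used in a similar way in [10]. Appendix A uses the energy increment argument of [11] and the Stein–Tikhomirov method. Balancing layer norms is familiar from [12], and the Markov chain step of Sec. 5 follows [4–6].

Sections 2 and 3 set up the model and a concentration inequality. Sections 4 and 5 treat sign and ReLU networks, and Sec. 6 draws the consequences. Two calculations are deferred to the appendices.

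## 2. The model

We use the coupled networks of [2]. The depth $L$ is fixed. Layer $l$ has $N_l$ neurons, with $N_0=N$ and $N_l/N\to\alpha_l\in(0,\infty)$. The reference and perturbed weights are $\hat W^l$ and $W^l$. The pairs $(\hat W^l_{ij},W^l_{ij})$ are independent centered Gaussians with covariance

$$R_l=\begin{pmatrix}1&\rho_l\\ \rho_l&1\end{pmatrix},\qquad 0\le\rho_l<1 .$$

The perturbation strength of [2] is $\eta^l=(1-\rho_l^2)^{1/2}$. For $x\in\{\pm1\}^N$, set

$$s^0=x,\qquad s^l=\phi_l\big(W^ls^{l-1}/\sqrt{N_{l-1}}\big),\qquad q^l(x)=\hat s^l\cdot s^l/N_l . \tag{1}$$

Every definition or estimate written for the perturbed network is also meant for the reference network, with circumflexes. In a sign network, $\phi_l=\mathrm{sgn}$ for all $l$. In a ReLU network, $\phi_l(h)=\sqrt2\max(h,0)$ for $l<L$ and $\phi_L=\mathrm{sgn}$.

Let $\langle\cdot\rangle$ be the average over $M$ independent uniform patterns, or over the whole cube when $M=\infty$. Our observable is

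$$Q_M=\langle q^L\rangle .$$

Thus $(1-Q_\infty)/2$ is the normalized Hamming distance between the two truth tables. As in [2], probabilities refer to both weights and patterns. An LDP with speed $a$ and rate function $I$ has its usual meaning [13], informally $\mathbb P(Q_M\approx q)=e^{-aI(q)+o(a)}$.

## 3. Typical behavior and concentration over patterns

For standard Gaussians $\hat Z,Z$ with correlation $r$, define

$$m(b)=\mathbb E\,\mathrm{sgn}(b+Z)=\mathrm{erf}(b/\sqrt2),\qquad F_r(\hat b,b)=\mathbb E\,\mathrm{sgn}(\hat b+\hat Z)\,\mathrm{sgn}(b+Z).$$

The function $m$ is odd and $\sqrt{2/\pi}$-Lipschitz, and it acts on vectors coordinatewise. The mean field overlaps of a sign network are [1]

$$q_*^0=1,\qquad r_l=\rho_lq_*^{l-1},\qquad q_*^l=F_{r_l}(0,0)=\tfrac2\pi\arcsin r_l .$$

We write $q_*=q_*^L$, and $c$ denotes positive constants independent of $N$. The derivative $\partial_rF_r$ is four times a bivariate Gaussian density. Hence, for $|r|,|r'|\le\rho_l$,

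$$|F_r(\hat b,b)-F_{r'}(\hat b',b')|\le|m(\hat b)-m(\hat b')|+|m(b)-m(b')|+c|r-r'| . \tag{2}$$

For a vector-valued function of the input we use two norms,

$$\|f\|_2=\langle|f|^2\rangle^{1/2},\qquad \|f\|_w=\max_{|u|=1}\langle(u\cdot f)^2\rangle^{1/2}.$$

They satisfy $\|f\|_w\le\|f\|_2$ and $\|Af\|_2\le\|A\|_F\|f\|_w$.

Given a speed $a\ge cN$, we write

- $Z=\mathfrak o(\beta)$ if $a^{-1}\log\mathbb P(|Z|>\epsilon\beta)\to-\infty$ for every $\epsilon>0$;
- $Z=\mathfrak O(\beta)$ if $\limsup_N a^{-1}\log\mathbb P(|Z|>T\beta)\to-\infty$ as $T\to\infty$.

These symbols obey the usual rules, such as $\mathfrak O(1)\,\mathfrak o(1)=\mathfrak o(1)$.

A variable is $H$-sub-Gaussian if $\mathbb Ee^{Z^2/H^2}\le2$. We use three standard facts [14]. For a sum of independent centered variables, the squared constants add up to an absolute factor. A centered Lipschitz function of a standard Gaussian vector is sub-Gaussian with a dimension-free constant. An $n\times n'$ matrix with independent centered $O(1)$-sub-Gaussian entries has norm at most $c(\sqrt n+\sqrt{n'}+t)$, except with probability $2e^{-t^2}$.

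The next lemma replaces the assumption that different patterns give independent outputs.

**Lemma 1.** *Let $(\hat w_i,w_i)$ be the rows of layer $l$. Let $\hat v(x),v(x)$ be fixed unit vectors for $x$ in a set $\Omega$ of inputs, and put $\kappa=\|1_\Omega\hat v\|_w^2+\|1_\Omega v\|_w^2$. Let $Y(x)\in\mathbb R^k$ be a function of $x$ and of the fields $(\hat w_i\cdot\hat v(x),w_i\cdot v(x))_i$. Suppose that $u\cdot Y(x)$ is $H$-sub-Gaussian for every unit $u$ and $x\in\Omega$. Then*

$$\mathbb P\big(\|1_\Omega Y\|_w^2>4H^2(1+T\kappa a)\big)\le5^ke^{-(1-\rho_l)Ta}.$$

*In particular, $\|1_\Omega Y\|_w^2=H^2(1+\kappa a)\,\mathfrak O(1)$ if $k=O(N)$.*

*Proof.* The geometric Brascamp–Lieb inequality [15] states the following. If $\xi$ is a standard Gaussian vector, $P_j$ are orthogonal projections, $c_j>0$, $\sum c_jP_j= I$ and $f_j\ge0$, then

$$\mathbb E\prod_j f_j(P_j\xi)^{c_j}\le\prod_j\big(\mathbb Ef_j(P_j\xi)\big)^{c_j}.$$

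It extends to $\sum c_jP_j\preceq I$ by adding rank-one projections with $f_j=1$.

Write each pair of rows as $R_l^{1/2}\otimes I$ applied to a standard Gaussian vector. The two fields are its components along $z_1=e_1\otimes\hat v$ and $z_2=e_2\otimes v$, where $e_1,e_2$ are the rows of $R_l^{1/2}$. These unit vectors satisfy $|z_1\cdot z_2|\le\rho_l$, so the projection onto their span is at most $(z_1z_1^\top+z_2z_2^\top)/(1-\rho_l)$.

Taking the direct sum over rows gives projections $P_x$ with $\langle1_\Omega P_x\rangle\preceq\kappa'I$, where $\kappa'=\kappa/(1-\rho_l)$. Therefore

$$\mathbb E\exp\big[\langle1_\Omega(u\cdot Y)^2\rangle/(\kappa'H^2)\big]\le2^{1/\kappa'}.$$

Markov's inequality and a $1/2$-net of at most $5^k$ unit vectors finish the proof. ∎

## 4. Large deviations in sign networks

### 4.1. Order parameters

The order parameter is itself a pair of networks, with activation $m$. A *skeleton* $S$ consists of arbitrary finite widths $k_0,\dots,k_L$, matrices $\hat A^l,A^l\in\mathbb R^{k_l\times k_{l-1}}$, and a random input $\hat y^0=y^0\in\mathbb R^{k_0}$ with finitely many values. Its fields and output overlap are

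$$b^l=A^ly^{l-1},\qquad y^l=m(b^l),\qquad \omega_S=\frac1{k_L}\sum_iF_{r_L}(\hat b_i^L,b^L_i). \tag{3}$$

Shifting the weights of layer $l$ by $(\hat A,A)$ has relative entropy

$$\mathcal E_l(\hat A,A)=\frac{\|\hat A\|_F^2+\|A\|_F^2-2\rho_l\operatorname{tr}\hat A^\top A}{2(1-\rho_l^2)}\ \ge\ \frac{\|\hat A\|_F^2+\|A\|_F^2}{2(1+\rho_l)}, \tag{4}$$

with equality when $\hat A=A$.

On the whole cube, a first-layer neuron can also profit from changing the covariance of its weights. For $2\times2$ matrices $\Sigma\succ0$, let

$$J(\Sigma)=\tfrac12\big[\operatorname{tr}R_1^{-1}\Sigma-2-\log\det R_1^{-1}\Sigma\big].$$

This is the relative entropy of $\mathcal N(0,\Sigma)$ with respect to $\mathcal N(0,R_1)$, and it has compact sublevel sets. With $A_i$ denoting the rows of $A$, set

$$e(\hat u,u)=\min_{\Sigma\succ0}\Big[\mathcal E_1\big(\Sigma_{11}^{1/2}\hat u,\Sigma_{22}^{1/2}u\big)+J(\Sigma)\Big],\qquad \mathcal E^\circ(\hat A,A)=\sum_ie(\hat A_i,A_i). \tag{5}$$

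Let $M_c=(N_0N_1\cdots N_L)^{1/L}$. We treat two cases together.

*Sampled case:* $L\ge1$, $M\to\infty$ and $M/M_c\to0$. All skeletons are allowed, and

$$d=L+1,\qquad a=(MN_0\cdots N_L)^{1/d},\qquad \Pi(S)=\frac{\mathbb E|y^0|^2}{2k_L}\prod_{l=1}^L\mathcal E_l(\hat A^l,A^l). \tag{6}$$

*Cube case:* $L\ge2$ and $M=\infty$. The input $y^0$ must be uniform on $\{\pm1\}^{k_0}$, and

$$d=L,\qquad a=M_c,\qquad \Pi(S)=\frac{\mathcal E^\circ(\hat A^1,A^1)}{k_L}\prod_{l=2}^L\mathcal E_l(\hat A^l,A^l). \tag{7}$$

In each case define

$$\Pi_*(q)=\lim_{\epsilon\downarrow0}\ \inf\{\Pi(S):|\mathbb E\,\omega_S-q|<\epsilon\}. \tag{8}$$

This function depends only on $L$ and $\rho_1,\dots,\rho_L$.

### 4.2. Propagation through the layers

Put $\lambda=(a/N)^{1/2}$ and $\beta_l=\sqrt N\lambda^{l-L}$. Here $\lambda\to\infty$ is the gain per layer and $\beta_l$ is the size of the signal at layer $l$. In the sampled case $\beta_0^2\asymp a/M\to\infty$. In the cube case $\beta_1\asymp\lambda\asymp N^{1/(2L)}$.

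We construct a random skeleton $S_N$ with $k_l=N_l$, whose activations are functions of the pattern and satisfy

$$\|y^l\|_2=\mathfrak O(\beta_l),\qquad \|s^l-y^l\|_w=\mathfrak o(\beta_l),\qquad \langle|q^l-q_*^l|\rangle=\mathfrak o(1). \tag{P$_l$}$$

Each layer receives a cost $C_l\ge0$ such that, uniformly in the earlier layers,

$$\mathbb E\big[e^{\vartheta C_l}\mid\text{earlier layers}\big]\le e^{o(a)}\qquad\text{for every fixed }0<\vartheta<1. \tag{9}$$

The construction starts at $l_0=0$ in the sampled case and at $l_0=1$ in the cube case.

**Lemma 2.** *In the sampled case there is a function $y^0$ of the patterns satisfying (P$_0$) and (9), with $C_0=\frac M2\langle|y^0|^2\rangle$. In the cube case there are functions $\hat A^1,A^1$ of the first-layer weights such that $y^1=m(A^1x)$ satisfies (P$_1$) and (9), with $C_1=N\mathcal E^\circ(\hat A^1,A^1)$.*

*Proof.* The cube case is proved in Appendix A. In the sampled case, let $X$ be the $N\times M$ matrix of patterns. Since $N+M=o(a)$, we can choose $K\to\infty$ with $K(N+M)=o(a)$. Let the values of $y^0$ be the columns of a best rank-$K$ approximation $Y$ of $X$, so that $C_0=\|Y\|_F^2/2$.

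The norm $\|Y\|_F$ is the maximum of $\operatorname{tr}B^\top X$ over matrices $B$ of rank at most $K$ with $\|B\|_F=1$. This set has an $\epsilon$-net of size at most $(9/\epsilon)^{K(N+M+1)}=e^{o(a)}$ [16]. The difference of two such matrices splits into two orthogonal pieces of rank at most $K$, so the maximum over the net is at least $(1-2\epsilon)\|Y\|_F$. Hoeffding's bound $\mathbb P(\operatorname{tr}B^\top X>t)\le e^{-t^2/2}$ gives (9) once $(1-2\epsilon)^2>\vartheta$.

It follows that $\|Y\|_F=\mathfrak O(\sqrt a)$ and $\|X-Y\|_{\rm op}\le\|Y\|_F/\sqrt K=\mathfrak o(\sqrt a)$. Division by $\sqrt M$ gives (P$_0$), since $q^0\equiv1$. ∎

**Lemma 3.** *Let $l_0<l\le L$ and assume (P$_{l-1}$). There are matrices $\hat A^l,A^l$, determined by the layers up to $l$, such that $C_l=N_{l-1}\mathcal E_l(\hat A^l,A^l)$ satisfies (9). With the definitions (3), (P$_l$) holds if $l<L$, and $\langle|q^L-\omega_{S_N}|\rangle=\mathfrak o(1)$ if $l=L$.*

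*Proof.* Write $s=s^{l-1}$, $y=y^{l-1}$, $n=N_{l-1}$ and $K=\lceil\lambda\rceil$. Let $P$ project onto $K$ leading eigenvectors of $\langle\hat y\hat y^\top+yy^\top\rangle$. This matrix has trace $\mathfrak O(\beta_{l-1}^2)$ and $1\ll K\ll\lambda^2$, so

$$\|P^\perp y\|_w+\|P^\perp s\|_w=\mathfrak o(\beta_{l-1}),\qquad \|Ps\|_2^2\le K\|s\|_w^2=\mathfrak o(\beta_l^2). \tag{10}$$

Take $A^l=W^lP/\sqrt n$. Given the earlier layers, $2C_l$ is chi-square with $2KN_l=o(a)$ degrees of freedom. This proves (9), and $\|A^l\|_F=\mathfrak O(\lambda)$ by (4).

Let $\sigma(x)^2=1-|Ps|^2/n$ and $\Omega=\{x:\hat\sigma^2,\sigma^2\ge\frac12\}$. By (10),

$$N\langle1-\sigma^2\rangle+N\langle1_{\Omega^c}\rangle=\mathfrak o(\beta_l^2). \tag{11}$$

On $\Omega$ the field of neuron $i$ is $(A^ls)_i+\sigma\,w_i\cdot v$, with $v=P^\perp s/|P^\perp s|$.

Condition on the earlier layers and on $\hat A^l,A^l$, which leaves the law of $(\hat W^lP^\perp,W^lP^\perp)$ unchanged. The conditional means of $s^l$ and $q^l$ are

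$$\bar s=m(A^ls/\sigma),\qquad \bar q=\frac1{N_l}\sum_iF_{r(x)}\Big(\frac{(\hat A^l\hat s)_i}{\hat\sigma},\frac{(A^ls)_i}{\sigma}\Big),$$

where

$$r(x)=\rho_l\,\hat v\cdot v=\rho_l\,\frac{q^{l-1}-P\hat s\cdot Ps/n}{\hat\sigma\sigma}.$$

By (10), the constant in Lemma 1 satisfies $\kappa a=\mathfrak o(\beta_{l-1}^2\lambda^2)=\mathfrak o(\beta_l^2)$. Apply the lemma to $s^l-\bar s$ and to $\sqrt{N_l}(q^l-\bar q)$. The neurons are conditionally independent and bounded, so $H=O(1)$. Since $\beta_l\to\infty$ and $\beta_l^2\le N$,

$$\|1_\Omega(s^l-\bar s)\|_w=\mathfrak o(\beta_l),\qquad \langle1_\Omega|q^l-\bar q|\rangle=\mathfrak o(1). \tag{12}$$

On $\Omega$ we have $|m(b/\sigma)-m(b)|\le c(1-\sigma^2)$ for all $b$. Hence

$$\|1_\Omega(\bar s-y^l)\|_2\le c\big(N\langle1-\sigma^2\rangle\big)^{1/2}+\|A^l\|_F\|s-y\|_w=\mathfrak o(\beta_l). \tag{13}$$

Equations (11)–(13) give $\|s^l-y^l\|_w=\mathfrak o(\beta_l)$. Also $\|y^l\|_2\le\|A^l\|_F\|y\|_2=\mathfrak O(\beta_l)$.

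By (10) and (P$_{l-1}$), $\langle1_\Omega|r(x)-r_l|\rangle=\mathfrak o(1)$. Together with (2) and (11)–(13), this yields

$$\Big\langle\Big|q^l-N_l^{-1}\sum_iF_{r_l}(\hat b^l_i,b^l_i)\Big|\Big\rangle=\mathfrak o(1).$$

For $l=L$ this is the claim. For $l<L$, replacing the fields by zero causes an error of at most $(\|\hat y^l\|_2+\|y^l\|_2)/\sqrt{N_l}=\mathfrak o(1)$, by (2). ∎

### 4.3. The large deviation principle

For a law $\nu$ on $[-1,1]$, let $\Lambda_\nu^*$ be the Legendre transform of its log-moment generating function. With $\mathrm{dist}$ the Wasserstein-1 distance, set

$$\mathcal K(\nu)=\lim_{\epsilon\downarrow0}\ \inf\{d\,\Pi(S)^{1/d}:\mathrm{dist}(\mathrm{law}\,\omega_S,\nu)<\epsilon\}.$$

We also need the following mixture theorem [17]. Suppose that $X_N$ is exponentially tight in a Polish space and satisfies an LDP with rate $I_1$. Suppose that, whenever $x_N\to x$, the law of $Y_N\in\mathbb R^k$ given $X_N=x_N$ satisfies an LDP with the same speed and rate $I_2(\cdot|x)$. Then $Y_N$ satisfies an LDP with rate $\inf_x[I_1(x)+I_2(\cdot|x)]$.

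**Theorem 1.** *For sign networks, $Q_M$ satisfies an LDP on $[-1,1]$ in each of the following regimes.*

*(a) If $L\ge1$, $M\to\infty$ and $M/M_c\to0$, the speed is $(MN_0\cdots N_L)^{1/(L+1)}$. The rate function is $(L+1)\Pi_*^{1/(L+1)}$, with $\Pi$ from (6).*

*(b) If $L\ge2$ and either $M/M_c\to\infty$ or $M=\infty$, the speed is $M_c$. The rate function is $L\,\Pi_*^{1/L}$, with $\Pi$ from (7).*

*(c) If $L\ge2$ and $M/M_c\to\tau\in(0,\infty)$, the speed is $M_c$. The rate function is $\inf_\nu[\mathcal K(\nu)+\tau\Lambda_\nu^*(q)]$, with $\mathcal K$ from the cube case.*

*Proof.* Consider first the sampled and cube cases. Let $\nu_N$ be the distribution of $q^L(x)$ under $\langle\cdot\rangle$.

*Upper bound.* Lemmas 2 and 3 give $\mathrm{dist}(\nu_N,\mathrm{law}\,\omega_{S_N})=\mathfrak o(1)$. The product of the $d$ costs is exactly $a^d\,\Pi(S_N)$, so their sum is at least $a\,d\,\Pi(S_N)^{1/d}$. Iterating (9), applying Markov's inequality and letting $\vartheta\uparrow1$, we obtain

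$$\limsup a^{-1}\log\mathbb P\big(d\,\Pi(S_N)^{1/d}\ge t\big)\le-t. \tag{14}$$

*Lower bound.* Fix a skeleton $S$, and write $A^l_S,b_S^l,y_S^l$ for its variables. We construct a law $\tilde{\mathbb P}$ of relative entropy $\mathcal H\le a\,d\,\Pi(S)^{1/d}+o(a)$, under which $\nu_N\to\mathrm{law}\,\omega_S$ in probability.

We may assume $\Pi(S)>0$. Indeed, a small change of the matrices and, in the sampled case, of the input makes all factors positive, while $\Pi$ and $\omega_S$ change little.

Choose multiplicities $n_{l_0},\dots,n_L$ so that each of the $d$ quantities

$$\tfrac M2n_0\,\mathbb E|y_S^0|^2\ \ \text{(sampled)}\quad\text{or}\quad Nn_1\mathcal E^\circ(\hat A_S^1,A_S^1)\ \ \text{(cube)},\qquad N_{l-1}\frac{n_l}{n_{l-1}}\mathcal E_l(\hat A_S^l,A_S^l)\quad(l>l_0) \tag{15}$$

is asymptotic to $a\,\Pi(S)^{1/d}$. Then $n_l\asymp\beta_l^2\to\infty$, so the $n_l$ can be integers. Multiplying the conditions gives $n_L\sim N_L/k_L$, and we take $n_L=\lfloor N_L/k_L\rfloor$.

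For $l\ge1$, let $U_l:\mathbb R^{k_l}\to\mathbb R^{N_l}$ repeat each coordinate $n_l$ times and pad with zeros. In the sampled case, let $U_0$ have disjointly supported columns, each with $\lfloor N/k_0\rfloor$ equal nonzero entries and squared norm $n_0$. In all cases $U_l^\top U_l=n_lI$. The target signal is $z^l=U_ly_S^l$, and $\|z^l\|_2=O(\beta_l)$.

In the sampled case, assign values of $y_S^0$ to the $M$ patterns, with frequencies converging to its law. Give the pattern bits independent laws with means $z^0$. These means are $O(\sqrt{n_0/N})=o(1)$, so the entropy is asymptotic to the first quantity in (15). Moreover,

$$\|s^0-z^0\|_w=O\big(\sqrt{(N+M)/M}\big)=o(\beta_0)$$

in probability. In the cube case, let $y^0_S$ be the first $k_0$ bits of $x$. Appendix A.3 gives a first-layer law with entropy at most the first quantity in (15), under which $\|s^1-z^1\|_w=o(\beta_1)$ in probability.

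For $l>l_0$, shift $W^l$ by $\sqrt{N_{l-1}}B^l$, where

$$B^l=U_lA_S^lU_{l-1}^\top/n_{l-1}.$$

The entropy of this shift is the corresponding quantity in (15). Also $\|B^l\|_F=O(\lambda)$ and $B^lz^{l-1}=U_lb_S^l$. This defines $\tilde{\mathbb P}$.

Every event $E$ satisfies the entropy inequality

$$\tilde{\mathbb P}(E)\log\big(1/\mathbb P(E)\big)\le\mathcal H+\log2. \tag{16}$$

Since $\mathcal H=O(a)$, every $\mathfrak o$ estimate of Sec. 4.2 remains an $o$ estimate in $\tilde{\mathbb P}$-probability. In particular, $\|y^{l_0}-z^{l_0}\|_w=o(\beta_{l_0})$.

Under $\tilde{\mathbb P}$, the matrix of Lemma 3 is $A^l=B^lP+G^lP/\sqrt{N_{l-1}}$, with $G^l$ standard Gaussian and independent of $P$. The second term has Frobenius norm $O(\sqrt K)=o(\lambda)$ in probability. If $\|y^{l-1}-z^{l-1}\|_w=o(\beta_{l-1})$, then (10) gives

$$\|b^l-U_lb_S^l\|_2\le\|B^l\|_F\|Py^{l-1}-z^{l-1}\|_w+o(\lambda)\|y^{l-1}\|_w=o(\beta_l).$$

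As $m$ commutes with $U_l$, it follows that $\|y^l-z^l\|_2=o(\beta_l)$. By induction this holds at $l=L$, where $\beta_L=\sqrt N$. Lemma 3 and (2) then give $\nu_N\to\mathrm{law}\,\omega_S$. A second use of (16) yields, for every $\epsilon>0$,

$$\liminf a^{-1}\log\mathbb P\big(\mathrm{dist}(\nu_N,\mathrm{law}\,\omega_S)<\epsilon\big)\ge-d\,\Pi(S)^{1/d}. \tag{17}$$

*Conclusion.* Equations (14) and (17) give matching bounds on small balls in a compact metric space. Hence $\nu_N$ satisfies an LDP with rate $\mathcal K$. The same bounds applied to the means give (a), and (b) for $M=\infty$.

For the remaining regimes, condition on the weights. Then $Q_M$ is the mean of $M$ independent samples from the $\nu_N$ of the cube case. Hoeffding's inequality gives $\mathbb P(|Q_M-Q_\infty|>\epsilon)\le2e^{-M\epsilon^2/2}$, which completes (b). If $M/M_c\to\tau$ and $\nu_N\to\nu$, the Gärtner–Ellis theorem gives the conditional rate $\tau\Lambda_\nu^*$. The mixture theorem then proves (c). ∎

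### 4.4. Explicit solutions

Appendix B shows that

$$\Psi_r(t):=F_r(\sqrt t,\sqrt t)=1-\frac4\pi\int_0^{\sqrt{(1-r)/(1+r)}}\frac{e^{-t(1+u^2)/2}}{1+u^2}\,du . \tag{18}$$

This function is concave and increases from $\frac2\pi\arcsin r$ to $1$. Define also

$$g=\max_{t>0}\frac{m(t)^2}{e_0(t)},\qquad e_0(t)=\frac12\log\Big[(1+t^2)\Big(1+\frac{1-\rho_1}{1+\rho_1}t^2\Big)\Big], \tag{19}$$

and let $t_*$ be a maximizer. The same appendix proves

$$F_r(\hat b,b)\le\Psi_r(|\hat bb|)\quad(0\le r<1), \tag{20}$$

$$\mathbb E\big(|m(\hat Ay)|^2+|m(Ay)|^2\big)\le2g\,\mathcal E^\circ(\hat A,A)\quad(y\text{ uniform on a cube}), \tag{21}$$

with equality in (21) for the scalars $\hat A=A=t_*$.

**Theorem 2.** *For $q_*\le q<1$,*

$$\Pi_*(q)=\frac{\Psi_{r_L}^{-1}(q)}{G},\qquad G=\begin{cases}G_{\rm s}=2\,(2/\pi)^{L-1}\prod_{l=1}^L(1+\rho_l)&\text{(sampled)},\\[2pt] G_{\rm c}=g\,(2/\pi)^{L-2}\prod_{l=2}^L(1+\rho_l)&\text{(cube)},\end{cases}$$

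*and $\Pi_*(1)=\infty$. For $-1<q<q_*$,*

$$c\,(q_*-q)\le\Pi_*(q)\le\frac{1+\rho_L}{1-\rho_L}\,\frac{\Psi_{-r_L}^{-1}(-q)}{G}. \tag{22}$$

*Proof.* By (4), $\|\hat A^l\|_F\|A^l\|_F\le(1+\rho_l)\mathcal E_l$. Combining this with $|m(b)|\le\sqrt{2/\pi}\,|b|$, and with (21) in the cube case, gives

$$k_L^{-1}\,\mathbb E\sum_i|\hat b_i^Lb_i^L|\le k_L^{-1}\,\mathbb E|\hat b^L||b^L|\le G\,\Pi(S).$$

By (20) and Jensen's inequality, $\mathbb E\,\omega_S\le\Psi_{r_L}(G\,\Pi(S))$. This is the lower bound on $\Pi_*$ for $q\ge q_*$.

For the converse, take all $k_l=1$ and $\hat A^l=A^l$. In the sampled case set $y^0=\epsilon$. In the cube case set $A^1=t_*$ and, if $L>2$, $A^2=\epsilon$. Set the other hidden weights to $1$, and choose $A^L$ so that $|b^L|=\sqrt t$. Then $\omega_S=\Psi_{r_L}(t)$, and $\Pi(S)\to t/G$ as $\epsilon\to0$ because $m'(0)^2=2/\pi$.

Reversing the sign of $A^L$ alone turns the overlap into $-\Psi_{-r_L}(t)$ and multiplies $\Pi$ by $(1+\rho_L)/(1-\rho_L)$. This gives the upper bound in (22).

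Finally, $F_{r_L}$ has zero gradient at the origin and a bounded Hessian. With (4) and (21), this gives

$$|\mathbb E\,\omega_S-q_*|\le c\,k_L^{-1}\,\mathbb E\big(|\hat b^L|^2+|b^L|^2\big)\le c'\,\Pi(S),$$

which is the lower bound in (22). ∎

## 5. Large deviations in ReLU networks

Let $L\ge2$ and $a=N$. The order parameter of a hidden layer is now a pair $X=(\mathsf B,\mathsf C)$ of positive semidefinite $2\times2$ matrices. The matrix $\mathsf B$ describes the part of the activations shared by all patterns, and $\mathsf C$ describes the remainder. Let $\mathcal X$ be the set of pairs in which $\mathsf C$ has positive diagonal. With $\circ$ the entrywise product, $R_l\circ\mathsf C\succeq(1-\rho_l)\operatorname{diag}\mathsf C\succ0$.

For $\mathbf h=(\hat h,h)\sim\mathcal N(\mathbf b,\Sigma)$, define

$$\mathbf u(\mathbf b,\Sigma)=\mathbb E\,\phi_1(\mathbf h),\qquad \mathsf V(\mathbf b,\Sigma)=\operatorname{Cov}\phi_1(\mathbf h),\qquad f(\mathbf b,\Sigma)=\mathbb E\,\mathrm{sgn}\,\hat h\;\mathrm{sgn}\,h .$$

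These functions are Lipschitz in $(\mathbf b,\Sigma)$ when $\mathbf b\in\mathbb R^2$ and $\Sigma$ ranges over a compact set of positive definite matrices. For $\mathbf u$ and $\mathsf V$ this follows by coupling through $\Sigma^{1/2}$, and for $f$ from (2).

Given $X\in\mathcal X$, draw $\mathbf b\sim\mathcal N(0,R_l\circ\mathsf B)$ and take $\Sigma=R_l\circ\mathsf C$. Set $T_l=(\mathbf u\mathbf u^\top,\mathsf V)$ for $l<L$ and $T_L=f$. Let $\Lambda_l^*(\cdot|X)$ be the Legendre transform of the log-moment generating function of $T_l$.

**Theorem 3.** *For ReLU networks with $M\to\infty$ at any rate, or $M=\infty$, $Q_M$ satisfies an LDP with speed $N$ and rate function*

$$I_{\rm relu}(q)=\inf_{X_1,\dots,X_{L-1}\in\mathcal X}\ \sum_{l=1}^L\alpha_l\,\Lambda_l^*(X_l|X_{l-1}),\qquad X_0=(0,\mathbf 1\mathbf 1^\top),\quad X_L=q. \tag{23}$$

*This function is finite on $(-1,1)$ and has a unique zero.*

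*Proof.* We first construct a Markov chain that does not involve the patterns. Put $y^0=0$ and define

$$\mathbf b_i=\frac{(\hat w_i\cdot\hat y^{l-1},\,w_i\cdot y^{l-1})}{\sqrt{N_{l-1}}},\qquad (\hat y_i^l,y_i^l)=\mathbf u(\mathbf b_i,R_l\circ\mathsf C_{l-1}),\qquad X_l=\frac1{N_l}\sum_iT_l(\mathbf b_i,R_l\circ\mathsf C_{l-1}).$$

Given the earlier layers, the $\mathbf b_i$ are independent with law $\mathcal N(0,R_l\circ\mathsf B_{l-1})$.

*LDP for the chain.* If $X_{l-1}$ lies in a compact subset of $\mathcal X$, then $N_l^{-1}\sum|\mathbf b_i|^2=\mathfrak O(1)$. A bound on this average bounds $X_l$. It also places half of the $\mathbf b_i$ in a fixed ball, where the diagonal of $\mathsf V$ is bounded below. By induction, $X_l$ is exponentially tight in $\mathcal X$ for $l<L$.

Write $\mathbf b_i=(R_l\circ\mathsf B)^{1/2}\xi_i$, with $\xi_i$ standard Gaussian. The summands of $X_l$ are bounded by $c(1+|\xi_i|^2)$, so Cramér's theorem gives the conditional rate $\alpha_l\Lambda_l^*(\cdot|X)$. Replacing $X$ by a sequence converging to it changes each summand by $o(1)(1+|\xi_i|^2)$, and hence the average by $\mathfrak o(1)$. The mixture theorem therefore applies at every layer, and $X_L$ has the rate function (23).

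Each $\Lambda_l^*(\cdot|X)$ vanishes at the mean of $T_l$. Away from the mean it is bounded below, locally uniformly in $X$, by the exponential moment bound above. The zero of (23) is therefore unique. Along the path of means, $\mathsf B_{L-1}$ has positive diagonal because $\mathbf u>0$. Then $T_L$ has support $[-1,1]$, which gives finiteness on $(-1,1)$.

*Comparison with the network.* It remains to show that $Q_M-X_L=\mathfrak o(1)$. Let $\mathrm{Gr}(z)$ be the Gram matrix of a pair $(\hat z,z)$, divided by the dimension. We claim that, for $l<L$,

$$\|s^l-y^l\|_w=\mathfrak o(\sqrt N),\qquad \langle|\mathrm{Gr}(s^l-y^l)-\mathsf C_l|\rangle=\mathfrak o(1). \tag{24}$$

For $l=0$ this holds because $\|x\|_w^2=\mathfrak O(1+N/M)$. The operator norm bound for the weights also gives

$$\max_x|s^l(x)|+|y^l|=\mathfrak O(\sqrt N). \tag{25}$$

Assume (24) at layer $l-1$, and write $s,y,n$ as in Lemma 3. By exponential tightness we may confine $X_{l-1}$ to a compact subset of $\mathcal X$. Let $P$ project onto the span of $\hat y$ and $y$. Condition on the earlier layers and on $(\hat W^lP,W^lP)$. For each $x$, the field pairs of the neurons are then independent Gaussians with means $\mathbf b_i+(\hat\varepsilon_i,\varepsilon_i)$ and covariance $R_l\circ\mathsf C(x)$, where

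$$\varepsilon=W^lP(s-y)/\sqrt n,\qquad \mathsf C(x)=\mathrm{Gr}(s-y)-\mathrm{Gr}\big(P(s-y)\big).$$

Since $\|P(s-y)\|_2\le\sqrt2\|s-y\|_w$, we have

$$\|\varepsilon\|_2=\mathfrak o(\sqrt N),\qquad\langle|\mathsf C(x)-\mathsf C_{l-1}|\rangle=\mathfrak o(1). \tag{26}$$

Let $\Omega$ be the set on which the diagonal entries of $\mathsf C(x)$ are within a factor of two of those of $\mathsf C_{l-1}$. Its complement has measure $\mathfrak o(1)$ and can be discarded by (25). On $\Omega$, Lemma 1 applies with $v=P^\perp s/|P^\perp s|$. Here $\kappa=\mathfrak o(1)$, because $P^\perp s=P^\perp(s-y)$.

For $l<L$, let $z$ be $s^l$ minus its conditional mean. Apply the lemma to $z$. Apply it also to each of $|\hat z|$, $|z|$ and $|\hat z+z|$, minus its conditional root mean square. Gaussian concentration gives $H=O(1)$ in all cases. Thus $\|1_\Omega z\|_w=\mathfrak o(\sqrt N)$. By polarization, $\mathrm{Gr}(z)$ differs from its conditional mean by $\mathfrak o(1)$ on average over $\Omega$.

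By (26) and the Lipschitz property, the conditional mean of $s^l$ is within $\mathfrak o(\sqrt N)$ of $y^l$ in $\|1_\Omega\cdot\|_2$. Likewise, the conditional mean of $\mathrm{Gr}(z)$ is within $\mathfrak o(1)$ of $\mathsf C_l$ on average over $\Omega$. This proves (24).

At $l=L$, apply Lemma 1 to $\sqrt{N_L}$ times the conditionally centered overlap. With (26) and the Lipschitz property of $f$, this gives $\langle|q^L-X_L|\rangle=\mathfrak o(1)$. ∎

## 6. Results

### 6.1. Dependence on the number of patterns

For sign networks and $q_*<q<1$, Theorems 1 and 2 give

$$-\log\mathbb P(Q_M\ge q)\sim\begin{cases}(L+1)\Big[\dfrac{MN_0\cdots N_L\,\Psi_{r_L}^{-1}(q)}{G_{\rm s}}\Big]^{1/(L+1)},&1\ll M\ll M_c,\\[10pt] L\Big[\dfrac{N_0\cdots N_L\,\Psi_{r_L}^{-1}(q)}{G_{\rm c}}\Big]^{1/L},&M\gg M_c\ \text{ or }\ M=\infty.\end{cases} \tag{27}$$

The first line allows $M$ to diverge arbitrarily slowly. By a diagonal argument, it also holds when $N\to\infty$ first and $M\to\infty$ afterwards. The $M$-pattern rate of [2] therefore grows as $M^{1/(L+1)}$, and the linear approximation proposed there for small $M$ cannot extend to large $M$.

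Below $M_c$ the patterns act as an additional layer and carry a share of the cost. Above $M_c$ an atypical sample is too improbable to contribute, and the second line describes the functions themselves.

### 6.2. Shape of the rate function and layer widths

In regimes (a) and (b), Theorem 2 shows that the rate function is of order $|q-q_*|^{1/d}$ on both sides of $q_*$. It has a cusp at the mean field value and is not convex.

The widths enter only through their product. Moving a bottleneck layer therefore has no effect at leading exponential order. This differs from the dependence on its position that [2] found for a single perturbed input.

The construction that attains (27) changes about $N\lambda^{-2(L-l)}$ neurons in layer $l$, a vanishing fraction of every hidden layer. On the whole cube it starts with about $N^{1/L}$ first-layer neurons that are strongly correlated with one input bit. Appendix B shows that $g>\frac2\pi(1+\rho_1)$, so this is strictly cheaper than spreading a weak correlation over many neurons.

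### 6.3. Sign and ReLU activations

ReLU networks are typically more robust than sign networks [1, 2]. Theorems 1–3 show that their robustness is also far less concentrated. For small fixed $\epsilon>0$, the distance between the reference and perturbed functions misses its typical value by more than $\epsilon$ with probability

$$e^{-\Theta(N)}\quad\text{(ReLU)},\qquad\qquad e^{-\Theta(N^{1+1/L})}\quad\text{(sign)}.$$

The matrix $\mathsf B_l$ in (23) is the cross-pattern order parameter that [2] identified as missing for ReLU networks.

## 7. Discussion

We have established LDPs for the overlap of a random DNN with its Gaussian perturbation, from a slowly growing test set up to the entire input space. Sign networks have a depth-dependent speed and a crossover at $M\asymp N^{1+1/L}$, while the rate for ReLU networks saturates as soon as $M$ diverges.

Below the mean field overlap, the sign rate function is determined by the variational problem (8) and bounded in (22), but we have not found a closed form. The proofs also rely on jointly Gaussian weights and a common input. Whether sparsification and binarization remain equivalent to rotation at the speeds found here is open, as is the many-pattern problem for input perturbations.

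## Appendix A. The first layer on the whole cube

Here $\lambda\asymp N^{1/(2L)}=O(N^{1/4})$. Put $V=W^1/\sqrt N$, with rows $v_i$, and let $\delta=\lambda^{-1/2}$ and $\Delta=\log N$.

Lemma 1 applies with the unit vectors $x/\sqrt N$ and $\kappa=2/N$. The variable $\mathrm{sgn}\,Z-m(\Delta Z)$ is centered, and it is $o(1)$-sub-Gaussian by dominated convergence. Applying the lemma to $s^1-m(\Delta Vx)$ and to $\sqrt{N_1}(q^1-q_*^1)$ gives

$$\|s^1-m(\Delta Vx)\|_w=\mathfrak o(\lambda),\qquad\langle|q^1-q_*^1|\rangle=\mathfrak o(1). \tag{A.1}$$

### A.1. A deterministic estimate

Suppose that $V=B+\Theta$, with rows $b_i\perp\theta_i$, and that

$$\|\Theta\|_{\rm op}\le\delta\lambda,\qquad\max_{i,k}|\Theta_{ik}|\le\delta,\qquad|v_i|\le\Delta,\qquad|\theta_i|\ge\Delta^{-1/2}. \tag{A.2}$$

Let $A$ have rows $b_i/|\theta_i|$. We show that

$$\|m(\Delta Vx)-m(Ax)\|_w\le c\,(\Delta^5\delta^{1/2}+\Delta^{-1/2})(\|B\|_F+\lambda). \tag{A.3}$$

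Replacing $|\theta_i|$ by $\sigma_i=(|\theta_i|^2+\Delta^{-2})^{1/2}$ in $A$ causes an error of at most $\Delta^{-1/2}\|B\|_F$. The representation $m(\Delta h)=\frac2\pi\int_0^\infty\sin(th)\,e^{-t^2/2\Delta^2}dt/t$ gives

$$m(\Delta v_i\cdot x)-m(b_i\cdot x/\sigma_i)=m(\Delta\theta_i\cdot x)+\frac2\pi\int_0^\infty\operatorname{Im}D_i^t\;e^{-t^2/2\Delta^2}\frac{dt}t, \tag{A.4}$$

where

$$D_i^t=(e^{\mathrm itb_i\cdot x}-1)\,\zeta_i,\qquad\zeta_i=e^{\mathrm it\theta_i\cdot x}-e^{-t^2|\theta_i|^2/2}.$$

*First term.* For a unit vector $u$, the function $\sum_iu_i\,m(\Delta\theta_i\cdot x)$ is odd and so has mean zero. By Taylor's formula, half of its change when $x_k$ is flipped has modulus at most

$$\Delta\Big|\sum_iu_i\Theta_{ik}\,m'(\Delta\theta_i\cdot x)\Big|+c\Delta^2\sum_i|u_i|\Theta_{ik}^2 .$$

Cauchy–Schwarz gives $\sum_k(\sum_i|u_i|\Theta_{ik}^2)^2\le\Delta^2\|\Theta\|_{\rm op}^2$. The Poincaré inequality on the cube now yields $\|m(\Delta\Theta x)\|_w\le c\Delta^3\delta\lambda$.

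*Second term.* We bound the Gram matrix $\Gamma_{ij}=\langle D_i^t\overline{D_j^t}\rangle$. An entry vanishes if $b_i=0$ or $b_j=0$. Otherwise, set

$$\Phi=(e^{\mathrm itb_i\cdot x}-1)(e^{-\mathrm itb_j\cdot x}-1)\,\overline{\zeta_j},\qquad \Phi_s=\Phi\,e^{\mathrm is\theta_i\cdot x},\qquad\psi(s)=\langle\Phi_s\rangle\quad(0\le s\le t).$$

Then $\Gamma_{ij}=\psi(t)-e^{-t^2|\theta_i|^2/2}\psi(0)$. Regarding $\Phi_s$ as a smooth function on $\mathbb R^N$, we have

$$|\langle x_k\Phi_s\rangle-\langle\partial_k\Phi_s\rangle|\le\int_{-1}^1\big\langle|\partial_k^2\Phi_s|_{x_k=z}\big\rangle\,dz .$$

Let $p_k=|B_{ik}|/|b_i|+|B_{jk}|/|b_j|+|\Theta_{ik}|+|\Theta_{jk}|$, so that $\sum_kp_k^2\le16\Delta^2$. For $n=0,1,2$, the $n$th derivative in $x_k$ of the first factor of $\Phi$ has $L^2$ norm at most $t|b_i|\,[(1+t\Delta)p_k]^n$. The second factor obeys the same bound with $b_j$. The $n$th derivatives of the other two factors of $\Phi_s$ are bounded pointwise by $2(tp_k)^n$. The integral above is therefore at most $c\,t^2(1+t\Delta)^2|b_i||b_j|\,p_k^2$.

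Since $\theta_i\cdot b_i=0$, we also have

$$\langle|\theta_i\cdot\nabla\Phi|\rangle\le2t^2|b_i||\theta_i\cdot b_j|+t^3|b_i||b_j||\theta_i\cdot\theta_j| .$$

Substitution in $\psi'(s)=\mathrm i\sum_k\Theta_{ik}\langle x_k\Phi_s\rangle$ gives

$$\big|\psi'(s)+s|\theta_i|^2\psi(s)\big|\le c\,\Delta^4t^2(1+t)^2\,|b_i|\big(\delta|b_j|+|\theta_i\cdot b_j|+|\theta_i\cdot\theta_j|\big).$$

Solving this differential inequality bounds $|\Gamma_{ij}|$ by $t$ times the right side. By (A.2), each of $\sum_{ij}|b_i|^2(\theta_i\cdot b_j)^2$ and $\sum_{ij}|b_i|^2(\theta_i\cdot\theta_j)^2$ is at most $\Delta^2\delta^2\lambda^2\|B\|_F^2$. Hence

$$\|\operatorname{Im}D^t\|_w^2\le\|\Gamma\|_F\le c\,\Delta^5t^3(1+t)^2\,\delta\,(\|B\|_F+\lambda)^2 .$$

Integration in (A.4) proves (A.3).

### A.2. Proof of Lemma 2 in the cube case

Given subspaces $E_i\subset\mathbb R^N$, common to both networks, let $b_i$ be the projection of $v_i$ onto $E_i$ and put $\theta_i=v_i-b_i$. Fix a $1/2$-net of the unit sphere with at most $5^N$ points. Starting from $E_i=\{0\}$, make either of the following moves whenever its condition holds in one of the two networks.

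1. If $|\Theta z|>\delta\lambda/2$ for a net point $z$, add $z$ to every $E_i$.
2. If $|\Theta_{ik}|>\delta$, add the $k$th coordinate vector to $E_i$.

Adding a unit vector $z$ to $E_i$ raises $|b_i|^2$ by at least $(\theta_i\cdot z)^2$. The two moves thus raise $\|\hat B\|_F^2+\|B\|_F^2$ by at least $\lambda/4$ and $1/\lambda$, respectively. Stop when no move is available or this sum exceeds $\lambda^{5/2}$.

There are $O(\lambda^{3/2})$ moves of the first kind and $O(\lambda^{7/2})$ of the second. The number of possible final families $(E_i)$ is therefore

$$\exp O(N\lambda^{3/2}+\lambda^{7/2}\log N)=e^{o(a)}.$$

In each of them, the dimensions $d_i=\dim E_i$ satisfy $\sum d_i=o(a)$ and $\max d_i=o(N)$.

Let $\Sigma_i$ be the Gram matrix of $(\hat\theta_i,\theta_i)$, and put $\gamma_i=\mathcal E_1(\hat b_i,b_i)+J(\Sigma_i)$. For a fixed family the $\gamma_i$ are independent. The variable $2N\mathcal E_1(\hat b_i,b_i)$ is chi-square with $2d_i$ degrees of freedom. Independently of it, $NR_1^{-1/2}\Sigma_iR_1^{-1/2}$ is a $2\times2$ Wishart matrix with $N-d_i$ degrees of freedom. The Wishart integral and the duplication formula for the gamma function give

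$$\mathbb Ee^{\vartheta N\gamma_i}=(1-\vartheta)^{-(1-\vartheta)N}\Big(\frac Ne\Big)^{\vartheta N}\frac{\Gamma\big((1-\vartheta)N-d_i-1\big)}{\Gamma(N-d_i-1)}\le c_\vartheta^{\,d_i+1}.$$

For the last step, Stirling's formula shows that the expression is bounded when $d_i+1$ is replaced by zero. Each of the $d_i+1$ unit shifts multiplies it by at most $2/(1-\vartheta)$ for large $N$.

Multiplying over $i$ and summing over families, we obtain $\mathbb E\exp(\vartheta N\sum\gamma_i)\le e^{o(a)}$ for the family actually selected. In particular, $\sum\gamma_i=\mathfrak O(\lambda^2)$ and $\|B\|_F=\mathfrak O(\lambda)$. Except on an event of superexponentially small probability, the procedure therefore stops with no move available. The first two conditions of (A.2) then hold.

Define $A^1_i=b_i/|\theta_i|$. Taking $\Sigma=\Sigma_i$ in (5) gives $\mathcal E^\circ\le\sum\gamma_i$, which proves (9). By (21), $\|y^1\|_2=\mathfrak O(\lambda)$.

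If a row violates one of the last two conditions of (A.2), then $\gamma_i$ exceeds a deterministic quantity tending to infinity. This follows from (4) and the compactness of the sublevel sets of $J$. There are thus $\mathfrak o(\lambda^2)$ such rows, and they contribute $\mathfrak o(\lambda)$ to $\|s^1-y^1\|_w$. Applying (A.3) to the other rows and using (A.1) proves (P$_1$). ∎

### A.3. The change of measure

For row $j$ of the skeleton, let $\Sigma$ attain the minimum in (5). Modify each of the $n_1$ corresponding rows of the network as follows. Shift its first $k_0$ weight pairs by $\sqrt N\,(\Sigma_{11}^{1/2}\hat A^1_{S,j},\Sigma_{22}^{1/2}A^1_{S,j})$, and give each remaining pair the law $\mathcal N(0,\Sigma)$. The total entropy is at most $Nn_1\mathcal E^\circ(\hat A^1_S,A^1_S)$.

Let $b_i$ be the restriction of $v_i$ to the first $k_0$ coordinates in a modified row, and let $b_i=0$ in the other rows. Then $\Theta$ has independent centered Gaussian entries of variance $O(1/N)$. With probability tending to one, (A.2) holds and $\|B\|_F=O(\lambda)$. Moreover, $b_i/|\theta_i|$ converges in probability to its skeleton row, uniformly over the $O(\lambda^2)$ modified rows.

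By (16), the estimate (A.1) remains valid in probability under the new law. Together with (A.3), this gives $\|s^1-z^1\|_w=o(\lambda)$ in probability.

## Appendix B. Inequalities for the explicit solutions

### B.1. The output layer

Let $\varphi$ be the standard normal density, and put $z=(b-r\hat b)/\sqrt{1-r^2}$ and $\hat z=(\hat b-rb)/\sqrt{1-r^2}$. Then

$$\partial_{\hat b}F_r=2\varphi(\hat b)\,m(z),\qquad\partial_bF_r=2\varphi(b)\,m(\hat z).$$

With $\gamma=\sqrt{(1-r)/(1+r)}$, it follows that

$$\Psi_r'(t)=\frac{2\varphi(\sqrt t)\,m(\gamma\sqrt t)}{\sqrt t}=\frac2\pi\int_0^\gamma e^{-t(1+u^2)/2}du .$$

Since $\Psi_r(\infty)=1$, this proves (18).

Now let $r\ge0$. If $\hat bb\le0$, then $F_r$ is non-increasing along the ray from the origin to $(\hat b,b)$. Hence $F_r(\hat b,b)\le\Psi_r(0)$, and (20) holds.

By symmetry it remains to treat $\hat b\ge b>0$. It suffices to show that $F_r$ does not increase on moving away from the diagonal along a hyperbola $\hat bb=\text{const}$, that is,

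$$\hat b\,\varphi(\hat b)\,m(z)\le b\,\varphi(b)\,m(\hat z).$$

This is clear if $z\le0$. If $z>0$, then $\hat z^2-z^2=\hat b^2-b^2$ and $\hat z/z\ge\hat b/b$. Also $m(z)/(z\varphi(z))=2\int_0^1e^{z^2(1-u^2)/2}du$ is increasing. Therefore

$$\frac{\hat b\,\varphi(\hat b)}{b\,\varphi(b)}\le\frac{\hat z\,\varphi(\hat z)}{z\,\varphi(z)}\le\frac{m(\hat z)}{m(z)},$$

which proves (20).

### B.2. The first layer

Write $\rho=\rho_1$ and $D=\operatorname{diag}(d_1,d_2)=\operatorname{diag}(|\hat u|^2,|u|^2)/(1+\rho)$. By (4),

$$e(\hat u,u)\ge\min_\Sigma\big[\tfrac12\operatorname{tr}D\Sigma+J(\Sigma)\big]=\tfrac12\log p(d_1,d_2),$$

where $p(d_1,d_2)=\det(I+R_1D)=1+d_1+d_2+(1-\rho^2)d_1d_2$.

The minimizer is $(R_1^{-1}+D)^{-1}$. When $\hat u=u$ it has equal diagonal entries, so the inequality is an equality and $e(u,u)=e_0(|u|)$. In general, the identity

$$p(d_1,d_2)^2-p(d_1,d_1)\,p(d_2,d_2)=\rho^2(d_1-d_2)^2$$

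gives $2e(\hat u,u)\ge e_0(|\hat u|)+e_0(|u|)$.

The function $m(\sqrt t)^2=\Psi_0(t)$ is concave. For $y$ uniform on a cube, Jensen's inequality gives

$$\mathbb E\,m(u\cdot y)^2\le m(|u|)^2\le g\,e_0(|u|).$$

Summing over rows proves (21) and its equality case.

Finally, as $t\to0$,

$$\frac{m(t)^2}{e_0(t)}=\frac2\pi(1+\rho)\Big[1+\Big(\frac{1+\rho^2}{2(1+\rho)}-\frac13\Big)t^2+O(t^4)\Big].$$

The coefficient of $t^2$ is at least $\sqrt2-\frac43>0$, and the ratio tends to zero as $t\to\infty$. The maximum in (19) is therefore attained at some $t_*>0$, and $g>\frac2\pi(1+\rho_1)$.

## References

[1] Li B and Saad D 2018 Exploring the function space of deep-learning machines *Phys. Rev. Lett.* **120** 248301

[2] Li B and Saad D 2019 Large deviation analysis of function sensitivity in random deep neural networks, arXiv:1910.05769

[3] Macci C, Pacchiarotti B and Torrisi G L 2024 Large and moderate deviations for Gaussian neural networks, arXiv:2401.01611

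[4] Vogel Q 2024 Large deviations of Gaussian neural networks with ReLU activation, arXiv:2405.16958

[5] Andreis L, Bassetti F and Hirsch C 2025 LDP for the covariance process in fully connected neural networks, arXiv:2505.08062

[6] Macci C, Pacchiarotti B, Papagiannouli K, Torrisi G L and Trevisan D 2026 Functional large deviations for wide deep neural networks with Gaussian initialization and Lipschitz activations, arXiv:2601.18276

[7] Jonasson J, Steif J E and Zetterqvist O 2023 Noise sensitivity and stability of deep neural networks for binary classification, arXiv:2308.09374

[8] Rubin N, Davidovich O and Ringel Z 2025 Mitigating the curse of detail: scaling arguments for feature learning and sample complexity, arXiv:2512.04165

[9] Augeri F 2017 On heavy-tail phenomena in some large deviations problems, arXiv:1706.06184

[10] Cook N and Dembo A 2020 Large deviations of subgraph counts for sparse Erdős–Rényi graphs *Adv. Math.* **373** 107289

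[11] Frieze A and Kannan R 1999 Quick approximation to matrices and applications *Combinatorica* **19** 175

[12] Neyshabur B, Tomioka R and Srebro N 2015 Norm-based capacity control in neural networks *Proc. 28th Conference on Learning Theory*

[13] Dembo A and Zeitouni O 1998 *Large Deviations Techniques and Applications* 2nd edn (Springer)

[14] Vershynin R 2018 *High-Dimensional Probability* (Cambridge University Press)

[15] Barthe F 1998 On a reverse form of the Brascamp–Lieb inequality *Invent. Math.* **134** 335

[16] Candès E J and Plan Y 2011 Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements *IEEE Trans. Inf. Theory* **57** 2342

[17] Biggins J D 2004 Large deviations for mixtures *Electron. Commun. Probab.* **9** 60
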